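\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\oM}{\overline M}
\newcommand{\oC}{\overline C}
\newcommand{\tC}{\widetilde C}
\newcommand{\tT}{\widetilde T}
\newcommand{\K}{\mathcal K}
\newcommand{\Kal}{\mathcal K^{\mathrm{al}}}
\newcommand{\V}{\mathcal V}
\newcommand{\Mmain}{\overline{\mathcal M}_{2,n}(\PP^r,d)^{\mathrm{main}}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
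\newtheorem{rem}[thm]{Remark}

\title[Genus two curves via the Hilbert square]{Desingularising the space of genus two curves\\ in projective space\\ via rational curves in the Hilbert square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Battistella and Carocci that $\Mmain$ has a modular desingularisation by admissible covers and non-special maps from Gorenstein curves. We identify a moduli space of such data with a space of genus zero logarithmic maps to the Hilbert scheme of two points in $\PP^r$. These maps are unobstructed because the logarithmic tangent bundle of the target is globally generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spaces of stable maps to projective space are smooth in genus zero, and usually reducible in positive genus. In genus two and degree $d\geq3$, the maps with smooth source form a smooth irreducible stack $\mathcal M_{2,n}(\PP^r,d)$, whose closure is the \emph{main component}. L.~Battistella and F.~Carocci resolved the singularities of the main component by a moduli space in which each map comes with a non-special map from a Gorenstein curve. We prove their theorem by a reduction to genus zero.

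\begin{mainthm}[{\cite{BC}}]
Let $r\geq1$, $n\geq0$ and $d\geq3$. The stack $\Mmain$ receives a birational forgetful morphism from a proper Deligne--Mumford stack $\V$ over $\CC$ which is logarithmically smooth and has locally free logarithmic structure; in particular $\V$ is smooth. The objects of $\V$ consist of:
\begin{itemize}
\item an admissible double cover $\psi\colon(C,D_R,\mathbf x)\to(T,D_B,\psi(\mathbf x))$ of a stable rational tree by an $n$-pointed prestable curve of genus two, with ramification and branch divisors $D_R$ and $D_B$ of length six;
\item a map $f\colon C\to\PP^r$ of degree $d$;
\item a destabilisation $\tC\to C$, a contraction $\tC\to\oC$ onto a Gorenstein curve, and a factorisation of $\tC\to C\to\PP^r$ through a map $\bar f\colon\oC\to\PP^r$ which is non-special on every subcurve of $\oC$.
\end{itemize}
\end{mainthm}

As in \cite{BC}, the stability of $T$ is weighted by $f$: three special points are required on each component over which $f$ has degree zero. A \emph{destabilisation} inserts trees of rational bubbles. A \emph{contraction} is a surjection onto a flat family of curves of the same arithmetic genus, which on each fibre is an isomorphism away from a subcurve, and collapses that subcurve to points or two-to-one onto the reduction of ribbons. It may thus be a finite map, as it is over the general point of the ribbon divisor in \cite{BC}. \emph{Non-special} on a subcurve $W$ means that $H^1(W,\bar f^*\OO(1))=0$. The precise moduli problem is Definition~\ref{def:V}.

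\subsection{From genus two to genus zero}
Let $H$ be the Hilbert scheme of length two subschemes of $\PP^r$, and let $\Delta\subseteq H$ be the divisor of non-reduced ones. A map from a smooth hyperelliptic curve to $\PP^r$ which embeds the fibres of the double cover is the same as a rational curve in $H$ transverse to $\Delta$. We compactify by logarithmic maps $u\colon\tT\to(H,\Delta)$ of genus zero. Three facts then give the theorem.

First, the vector fields coming from $\mathrm{PGL}_{r+1}$ generate $T_H(-\log\Delta)$, so these maps are logarithmically unobstructed. Second, the universal subscheme over $H$ can be pulled back to $\tT$ in two ways. The pullback in schemes is the Gorenstein curve $\oC$, and the pullback in saturated logarithmic schemes is the admissible cover $\tC$. Third, the pushforward of $\bar f^*\OO(1)$ to the rational curve $\tT$ is globally generated, so it has no $H^1$. A small correction is needed when $r=1$, because a general map to $\PP^1$ identifies $d-3$ pairs of conjugate points.

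\subsection{Relation to other work}

\subsubsection{Earlier desingularisations}
In genus one, the main component was resolved by R.~Vakil and A.~Zinger \cite{VZ}, and in modular terms by D.~Ranganathan, K.~Santos-Parker and J.~Wise \cite{RSW}. In genus two, besides \cite{BC}, there is the resolution of Y.~Hu, J.~Li and J.~Niu by local equations and blow-ups \cite{HLN}, recast in \cite{HN}.

The proof in \cite{BC} selects a tropical canonical divisor according to the degrees of $f$. It builds the Gorenstein curve by a relative $\operatorname{Proj}$ and a pushout, repeats the process to deal with hyperelliptic cores, and checks the vanishing of $H^1$ on a list of Gorenstein curves of genus two. None of these steps is needed here. Our one substantial input is the general existence and properness theorem for stable logarithmic maps to a smooth pair (Theorem~\ref{thm:logmaps}), which we use in genus zero.

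The Main Theorem is an existence statement, and our stack is not the one constructed in \cite{BC}. Our curves $\oC$ are flat double covers of nodal curves, hence local complete intersections. On the other hand they are more often non-reduced: they may have nilpotent global functions, and markings may land on their ribbons. Our destabilisations may add tails as well as bridges. We do not compare the intersection numbers of the two stacks.

\subsubsection{Borrowed ideas}
The study of hyperelliptic plane curves as rational curves in the Hilbert square is due to T.~Graber \cite{Gr}. He used the group action to show that only maps with a component inside $\Delta$ can be obstructed; see \cite{Wi} for an orbifold counterpart. We observe that the logarithmic theory removes the remaining obstructions, and that it produces the data of the Main Theorem.

For genus zero logarithmic maps to logarithmically homogeneous targets, see Q.~Chen and M.~Satriano \cite{CS}, and Chen and Y.~Zhu \cite{CZ}. The idea of obtaining a Gorenstein contraction by twisting a branch divisor with a piecewise-linear function is due to Battistella and S.~Bozlee \cite{BB}. They first contract the rational curve, which we do not need to do. Alignments come from \cite{MW,RSW}; compare also \cite{Kim}.

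\subsection{Plan of the paper}
In \S\ref{sec:prelim} we recall the background, and show that the space of rational logarithmic curves in $H$ is logarithmically smooth. In \S\ref{sec:gor} we construct the Gorenstein curve and the alignment. In \S\ref{sec:maps} we define $\V$ and prove the Main Theorem.

\subsection{Notations and conventions}
The ground field is $\CC$, and ``locally'' refers to the \'etale topology. Logarithmic structures $\alpha\colon M_X\to\OO_X$ are fine and saturated (fs), and moduli problems are posed over fs logarithmic schemes. We write $M_X$ multiplicatively and $\oM_X=M_X/\OO_X^*$ additively; the class of $m$ is $\bar m$. The arithmetic genus of a curve is $1-\chi(\OO)$. A \emph{ribbon} is a square-zero extension of $\PP^1$ by a line bundle. We fix $r,n,d$ as in the Main Theorem, and put
\[k=d-3\ \text{ if } r=1,\qquad k=0\ \text{ if } r\geq2.\]

\section{Preliminaries}\label{sec:prelim}

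\subsection{Logarithmic curves and piecewise-linear functions}
Let $T\to S$ be a logarithmic curve \cite{KF}. At a marking, $M_T$ is generated over $M_S$ by a local coordinate $z$. At a node $e$ it is generated by local coordinates $z,z'$ with $zz'\in M_S$, and the class $\ell_e$ of $zz'$ is the \emph{length} of $e$. We allow unordered markings, that is, multisections \'etale over $S$.

A \emph{piecewise-linear} (PL) \emph{function} is a section $\mu$ of $\oM_T$. Over a geometric point $\xi$ of $S$ it has a value $\mu_v\in\oM_{S,\xi}$ at each component $T_v$, and a slope $s\geq0$ along each marking. Each edge $e$ of the dual graph can be oriented, say from $v$ to $v'$, so that
\[\mu_{v'}-\mu_v=s_e\ell_e\]
for an integer $s_e\geq0$, its \emph{slope}. At a marking or node of slope $s$, for a suitable local coordinate $z$,
\begin{equation}\label{eq:local}
\mu=\mu_v+s\bar z.
\end{equation}

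The lifts of $\mu$ to $M_T$ are the local generators of a line bundle $\OO_T(-\mu)$, and $\alpha$ gives a map $\OO_T(-\mu)\to\OO_T$. The degree of $\OO_T(\mu)$ on $T_v$ is the sum of the outgoing slopes at $v$, counted with sign. Its total degree is therefore the sum of the slopes along the markings. A multisection $A$ of markings gives a PL function $[A]$, with slope one along $A$ and all other slopes and values zero. The bundle $\OO_T(-[A])$ is the ideal sheaf of $A$.

\subsection{Admissible covers}
For $m\in\Gamma(X,M_X)$, let $X(\sqrt m)\to X$ be the fs base change of the squaring map of the toric line $\Aaff^1$ along $m$. By saturation, it represents the square roots of $m$ in $M^{\gp}$. It has a tautological root $a$ and an involution $a\mapsto-a$. Multiplication by a section $m_0$ of $M_X^{\gp}$ identifies the square roots of $m$ with those of $m_0^2m$.

\begin{dfn}[\cite{HM,Mo}]\label{def:adm}
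Let $T\to S$ be a logarithmic curve of genus zero whose markings include a multisection $D_B$ of degree six. An \emph{admissible cover} is a morphism $\psi\colon C\to T$ with an involution $\sigma$, which locally on $T$ has one of the following forms:
\begin{enumerate}
\item the trivial cover $T(\sqrt1)$, at a point not in $D_B$;
\item $T(\sqrt z)$, at a point of $D_B$ with local coordinate $z$;
\item $T(\sqrt z)$, at a node $zz'=\delta^2$ with $\delta\in M_S$.
\end{enumerate}
\end{dfn}

In the last case the node is called \emph{ramified}, and $C$ has equation $\zeta\zeta'=\delta$, with $z=\zeta^2$ and $z'=\zeta'^2$. Thus $C$ is a logarithmic curve of genus two, and $\OO_T=(\psi_*\OO_C)^\sigma$. We write $D_R$ for the multisection of $C$ over $D_B$.

\subsection{Stable logarithmic maps}
Let $H$ be a smooth projective variety with the logarithmic structure of a smooth divisor $\Delta$. A logarithmic map from a logarithmic curve $T$ to $H$ amounts to a morphism of schemes $u\colon T\to H$, a PL function $\nu$, and an isomorphism
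\begin{equation}\label{eq:DF}
u^*\OO_H(-\Delta)\simeq\OO_T(-\nu)\quad\text{commuting with the maps to }\OO_T.
\end{equation}
The slopes of $\nu$ along the markings are the \emph{contact orders}. The map is \emph{stable} if the underlying marked map is.

\begin{thm}[{\cite[Theorems 1.2.1 and 1.2.3, \S3]{Ch}; see also \cite{GS}}]\label{thm:logmaps}
Stable logarithmic maps to $(H,\Delta)$ of fixed genus, curve class and contact orders are represented by a proper Deligne--Mumford stack with an fs logarithmic structure. Let $Q$ be its characteristic monoid at a geometric point. The values of $\nu$ and the lengths of the nodes identify $\Hom(Q,\NN)$ with the monoid of tuples $(\nu_v,\ell_e)$ of non-negative integers such that
\[\nu_v=0\ \text{ if } u(T_v)\not\subseteq\Delta,\qquad \nu_{v'}-\nu_v=s_e\ell_e\ \text{ for every edge $e$ from $v$ to $v'$}.\]
\end{thm}

\subsection{The Hilbert square}
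From now on $H$ is the Hilbert scheme of length two subschemes of $\PP^r$, and $\Delta$ is the locus of non-reduced ones. Let $q\colon Y\to H$ be the universal subscheme, with its map $f_Y\colon Y\to\PP^r$. Write $q_*\OO_Y=\OO_H\oplus F_H$, where $F_H$ is the kernel of the trace, and let $\sigma$ be the involution of $Y$ acting as $-1$ on $F_H$.

A subscheme of length two lies in some affine chart $\Aaff^r$. Locally, a family of such subschemes has algebra $\OO\oplus\OO t$ with $t$ of trace zero, and is embedded by $b+tw$, where $b,w\in\OO^r$ and $w$ vanishes nowhere. After permuting coordinates and rescaling $t$, we have $w_1=1$. Hence
\[b_1,\ldots,b_r,\quad w_2,\ldots,w_r,\quad t^2\]
are coordinates on a chart of $H$, in which $\Delta=\{t^2=0\}$. Replacing $t^2$ by $t$ gives coordinates on $Y$. We read off that $H$ and $\Delta$ are smooth, that multiplication identifies $F_H^{\otimes2}$ with $\OO_H(-\Delta)$, and that
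\[(f_Y,f_Y\sigma)=(b+tw,\,b-tw)\colon Y\to\PP^r\times\PP^r\]
is the blow-up of the diagonal.

\begin{lem}\label{lem:gg}
The bundle $T_H(-\log\Delta)$ is globally generated.
\end{lem}
\begin{proof}
The action of $\mathrm{PGL}_{r+1}$ on $H$ preserves $\Delta$, so it gives global logarithmic vector fields. Let $X_1,\ldots,X_r$ be the coordinates of $\Aaff^r$, and work in the chart above. Translations induce the fields $\partial_{b_i}$. Modulo these, $X_1\partial_{X_i}$ induces $\partial_{w_i}$ for $i\geq2$, and $\sum X_i\partial_{X_i}$ induces $t\partial_t=2t^2\partial_{t^2}$. Together they form a basis of $T_H(-\log\Delta)$ on the chart.
\end{proof}

Let $h$ be the norm of $f_Y^*\OO(1)$ along $q$, so that
\begin{equation}\label{eq:norm}
q^*h=f_Y^*\OO(1)\otimes\sigma^*f_Y^*\OO(1).
\end{equation}

\begin{dfn}
Let $\K$ be the stack of genus zero stable logarithmic maps $u$ to $(H,\Delta)$ with $\deg u^*h=d$ and the following markings: sections $y_1,\ldots,y_n$ of contact order $0$, a multisection $D_B$ of degree six and contact order $1$, and a multisection $A$ of degree $k$ and contact order $2$.
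\end{dfn}

\begin{prop}\label{prop:K}
The stack $\K$ is proper, Deligne--Mumford and logarithmically smooth.
\end{prop}
\begin{proof}
Since $q^*\Delta$ is twice the exceptional divisor of $Y$, the bundle $h^{\otimes N}(-\Delta)$ has ample pullback to $Y$ for $N\gg0$, and is therefore ample. Its degree on our maps is $Nd-6-2k$, so finitely many curve classes occur. Thus $\K$ is the quotient by $\mathfrak S_6\times\mathfrak S_k$ of a finite disjoint union of stacks as in Theorem~\ref{thm:logmaps}.

Let $S\subseteq S'$ be a strict square-zero extension of affine logarithmic schemes with ideal $J$, and let $(\pi\colon T\to S,u)$ be an object of $\K$. The stack of logarithmic curves is logarithmically smooth, so $T$ extends over $S'$. As $H$ is logarithmically smooth, the local extensions of $u$ form a torsor under $u^*T_H(-\log\Delta)\otimes\pi^*J$ \cite[\S3]{KK}. By Lemma~\ref{lem:gg}, this sheaf is a quotient of a sum of copies of $\pi^*J$. In genus zero $H^1(T,\pi^*J)=0$, and $H^1(T,-)$ is right exact on quasi-coherent sheaves. So the torsor is trivial, and $u$ extends.
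\end{proof}

\section{Gorenstein double covers and alignments}\label{sec:gor}

\subsection{The construction}
A double cover is given by a square root of its branch divisor. We add vertical components to $D_B$ by means of a PL function. Let $(T,D_B)$ be as in Definition~\ref{def:adm}.

\begin{dfn}
A \emph{branch function} is a PL function $\mu$ on $T$ with all values in $2\oM_S$, slope $1$ along $D_B$, and slope $0$ along the other markings. An admissible cover is \emph{compatible} with $\mu$ if its ramified nodes are exactly those of odd slope. A \emph{square root} of $\OO_T(-\mu)$ is a line bundle $F$ with an isomorphism $F^{\otimes2}\simeq\OO_T(-\mu)$.
\end{dfn}

\begin{lem}\label{lem:roots}
Let $\mu$ be a branch function. The groupoid of admissible covers $\psi\colon C\to T$ compatible with $\mu$ is equivalent to the groupoid of square roots $F$ of $\OO_T(-\mu)$, functorially in $S$. The local generators of $F$ are the sections $a$ of $\psi_*M_C$ such that
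\begin{equation}\label{eq:anti}
\sigma^*a=-a,\qquad 2\bar a=\psi^*\mu.
\end{equation}
\end{lem}
\begin{proof}
The values of $\mu$ are even, and units are locally squares. By \eqref{eq:local}, a lift $m$ of $\mu$ is therefore locally of the form $m_0^2z$ at a marking or node of odd slope, and of the form $m_0^2$ elsewhere. At a node of odd slope $s_e\ell_e$ is even, hence so is $\ell_e$, and locally $zz'=\delta^2$. Comparing with Definition~\ref{def:adm}, we see that the admissible covers compatible with $\mu$ are exactly the covers locally of the form $T(\sqrt m)$, with $m$ a lift of $\mu$.

On such a cover the tautological root satisfies \eqref{eq:anti}. Two solutions of \eqref{eq:anti} differ by a $\sigma$-invariant unit, that is, by a unit of $T$. So the solutions are the generators of a line bundle $F$, and $a\otimes a\mapsto a^2$ makes it a square root of $\OO_T(-\mu)$.

Conversely, given $F$, each local generator $\varphi$ gives a lift $\varphi^2$ of $\mu$. The covers $T(\sqrt{\varphi^2})$ glue, by multiplying the tautological root by $c$ when $\varphi$ is multiplied by a unit $c$. Matching $\varphi$ with the tautological root shows that the two constructions are mutually inverse.
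\end{proof}

Given a compatible pair $(\psi,\mu)$, define
\[\bar\psi\colon\oC=\Spec_T(\OO_T\oplus F)\to T,\]
with multiplication $F^{\otimes2}\simeq\OO_T(-\mu)\to\OO_T$. Sending a generator $a$ of $F$ to $\alpha(a)\in\psi_*\OO_C$ defines a morphism $p\colon C\to\oC$ over $T$, which commutes with the involutions. Both $\oC$ and $p$ commute with arbitrary base change.

\begin{prop}\label{prop:gor}
The morphism $\oC\to S$ is a flat proper family of connected Gorenstein curves of arithmetic genus two, and $p$ is a contraction.
\end{prop}
\begin{proof}
The scheme $\oC$ is finite and flat over $T$. It is locally given by one equation $\varphi^2=\alpha(m)$ in $\Aaff^1_T$, where $m$ lifts $\mu$. So it is flat and proper over $S$, and its fibres are local complete intersections, hence Gorenstein.

Now restrict to a geometric fibre. Since $\deg\OO_T(\mu)=6$, we have $\deg F=-3$ and $\chi(\OO_{\oC})=1-2=-1$. Away from the components with $\mu_v\neq0$, the lift $m$ is a unit or a coordinate at $D_B$, and $p$ is an isomorphism. If $\mu_v\neq0$, then $\alpha(m)$ vanishes on $T_v$ and $\alpha(a)$ vanishes on the components of $C$ over it. Thus $\oC\times_TT_v$ is a ribbon with ideal $F|_{T_v}$, and $p$ maps those components onto its reduction through $\psi$. In particular $p$ is surjective, and $\oC$ is connected.
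\end{proof}

\begin{exa}\label{exa:cusp}
Let $T=T_0\cup T_1$, with three branch points on each component, so that $C$ is a union of two elliptic curves. Let $\mu$ vanish on $T_0$ and have slope $3$ at the node. Over $T_0$ the curve $\oC$ acquires the cusp $\varphi^2=z^3$. Over $T_1$ it is a ribbon with trivial ideal.
\end{exa}

\begin{exa}
Let $T$ consist of a component $T_0$ containing $D_B$, and $j$ tails. Let $\mu$ vanish on the tails and have slope $2$ at each node. The genus two component of $C$ is collapsed onto a ribbon with ideal $\OO(j-3)$. Each pair of conjugate tails is attached to it at a point with equations $zz'=\varphi^2-z^2=0$. This is the $(2,\ldots,2)$-tailed ribbon of \cite{BC}.
\end{exa}

\subsection{The alignment}
The following condition makes the values of a PL function even, and the logarithmic structure of the moduli space locally free.

\begin{dfn}\label{def:aligned}
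A PL function on $T\to S$ is \emph{aligned} if the following hold at every geometric point $\xi$ of $S$.
\begin{enumerate}
\item Its values are totally ordered in $\oM_{S,\xi}$. List them, together with zero, as $0=\rho_0<\rho_1<\cdots<\rho_j$, and call $\gamma_i=\rho_i-\rho_{i-1}$ the $i$-th \emph{gap}. An edge \emph{crosses} this gap if one end has value at most $\rho_{i-1}$ and the other at least $\rho_i$.
\item We have $\gamma_i\in c_i\oM_{S,\xi}$, where $c_i$ is the least common multiple of $2$ and the slopes of the edges crossing the $i$-th gap.
\end{enumerate}
Let $\Kal\subseteq\K$ be the subcategory of maps whose PL function $\nu$ is aligned.
\end{dfn}

\begin{prop}\label{prop:al}
The category $\Kal$ is represented by a Deligne--Mumford stack with locally free logarithmic structure, and $\Kal\to\K$ is proper and logarithmically \'etale.
\end{prop}
\begin{proof}
The statement is local on $\K$. Take a geometric point with characteristic monoid $Q$, and a small neighbourhood $U$ with a chart $U\to\Spec\CC[Q]$. The dual graph at any point of $U$ is obtained from the given one by contracting the edges whose length becomes zero, with the induced values and slopes.

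Subdivide the cone $\Omega=\Hom(Q,\mathbb R_{\geq0})$ by the hyperplanes $\nu_v=\nu_{v'}$, for all pairs of vertices. Let $\tau$ be a cone of the resulting fan. On its relative interior, the ordering of the $\nu_v$ and $0$ is constant, and so is the set of edges of length zero. Consider the linear functions
\begin{equation}\label{eq:coords}
\gamma_i/c_i,\qquad\text{and}\qquad \ell_e\ \text{ for the edges with } s_e=0,\ \ell_e|_\tau\neq0.
\end{equation}
Each $\nu_v$ is a sum of gaps. If $s_e>0$, then $\ell_e$ is the sum of $\gamma_i/s_e$ over the gaps crossed by $e$. Hence all $\nu_v$ and $\ell_e$ are non-negative integral combinations of the functions \eqref{eq:coords}. Any non-negative values of \eqref{eq:coords} give in this way a solution of the equations in Theorem~\ref{thm:logmaps}. So the functions \eqref{eq:coords} identify $\tau$ with an orthant, and restriction to $\tau$ maps $Q$ into the free monoid $P_\tau$ which they generate.

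Passing to a face of $\tau$ sets some of these coordinates to zero and leaves the others unchanged, because the remaining gaps are crossed by the same edges. The $P_\tau$ therefore define a simplicial stacky fan with support $\Omega$. Let $\mathcal X$ be its toric Deligne--Mumford stack \cite{BCS}. It is covered by the charts $[\Spec\CC[P_\tau]/G_\tau]$, where $\tau$ is maximal and $G_\tau$ is the finite group dual to $P_\tau^{\gp}/Q^{\gp}$. Its logarithmic structure is locally free, and $\mathcal X\to\Spec\CC[Q]$ is proper and logarithmically \'etale.

It remains to see that $U\times_{\Spec\CC[Q]}\mathcal X$ represents $U\times_\K\Kal$. By the functor of points of the charts \cite[Proposition 5.17]{Ol}, a logarithmic map $S\to\Spec\CC[Q]$ lifts to $\mathcal X$ if and only if each $Q\to\oM_{S,\xi}$ factors through some $P_\tau$, and the lift is then unique. If there is such a factorisation, the values at $\xi$ are totally ordered. Their gaps are the non-zero images of the $\gamma_i$, and are crossed by the same edges, so $\nu$ is aligned at $\xi$.

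Conversely, suppose that $\nu$ is aligned at $\xi$. A homomorphism $\oM_{S,\xi}\to\NN$ which is positive on non-zero elements gives a point in the relative interior of a cone $\tau$. This cone has the same ordering of values and the same vanishing lengths as $\xi$. By divisibility, evaluating \eqref{eq:coords} at $\xi$ defines a map $P_\tau\to\oM_{S,\xi}$. It factors the given map from $Q$, because the $\nu_v$ and $\ell_e$ span $Q^{\gp}\otimes\mathbb Q$ and $\oM^{\gp}_{S,\xi}$ is torsion-free.
\end{proof}

\section{The desingularisation of the main component}\label{sec:maps}

\subsection{The moduli problem}
Let $\bar\psi\colon\oC\to T$ be as in \S\ref{sec:gor}. A map $\bar f\colon\oC\to\PP^r$ gives a homomorphism
\begin{equation}\label{eq:ev}
\OO_T^{r+1}\to\bar\psi_*\bar f^*\OO(1).
\end{equation}
The annihilator of its cokernel defines a subscheme of $T$, which we call the \emph{double locus} of $\bar f$. Locally on $T$, the map lands in an affine chart and can be written
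\begin{equation}\label{eq:f}
\bar f=b+\varphi w,\qquad b,w\in\OO_T^r,
\end{equation}
where $\varphi$ generates $F$. The cokernel of \eqref{eq:ev} is then $\OO_T/(w_1,\ldots,w_r)$. In particular, the double locus commutes with base change.

\begin{dfn}\label{def:V}
An object of $\V$ over a logarithmic scheme $S$ consists of:
\begin{enumerate}
\item a genus zero logarithmic curve $\tT$, marked by sections $y_1,\ldots,y_n$ and by multisections $D_B$ and $A$ of degrees $6$ and $k$;
\item an admissible cover $\tilde\psi\colon\tC\to\tT$, and sections $x_i$ of its underlying curve lying over the $y_i$;
\item an aligned branch function $\mu$ with which $\tilde\psi$ is compatible, and hence a Gorenstein contraction $p\colon\tC\to\oC$;
\item a map $\bar f\colon\oC\to\PP^r$ with double locus $A$, such that $\tilde f=\bar fp$ has degree $d$.
\end{enumerate}
We impose the following stability condition on geometric fibres: if the image of $\oC$ in $\tT\times\PP^r$ is a constant family over a component of $\tT$, then that component has at least three special points.
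\end{dfn}

The multisection $A$ is determined by $\bar f$. For $r\geq2$ it is empty, and the condition on the double locus says that $\oC\to\tT\times\PP^r$ is a closed immersion.

\begin{prop}\label{prop:compare}
The data of Definition~\ref{def:V} without the $x_i$ form a category equivalent to $\Kal$. Consequently, there is a strict finite \'etale morphism $\V\to\Kal$ of degree $2^n$.
\end{prop}
\begin{proof}
Fix $\tT$. The formula $\nu=\mu+2[A]$ is a bijection between aligned branch functions and aligned PL functions with the contact orders of $\K$. Fix such a pair $\mu,\nu$.

By Lemma~\ref{lem:roots}, giving $\tilde\psi$ amounts to giving a square root $F$ of $\OO(-\mu)$, or equivalently a square root $F'=F(-A)$ of $\OO(-\nu)$. Since $A$ is a Cartier divisor, $\OO\oplus F'$ is a subalgebra of $\OO\oplus F$, with multiplication $F'^{\otimes2}\simeq\OO(-\nu)\to\OO$. Put $Z=\Spec_{\tT}(\OO\oplus F')$.

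In the notation of \eqref{eq:f}, the coordinates of $\bar f$ generate the subalgebra $\OO\oplus(w_1,\ldots,w_r)F$. Thus composition with $\oC\to Z$ is a bijection from closed immersions $Z\to\tT\times\PP^r$ over $\tT$ to maps $\bar f$ with double locus $A$.

By the universal property of $H$, such an immersion is the same as a morphism of schemes $u\colon\tT\to H$ with an isomorphism $Z\simeq\tT\times_HY$ over $\tT$. Taking trace-zero parts, the latter is the same as an isomorphism $u^*F_H\simeq F'$ respecting the multiplication maps. Use it to identify $F'$ with $u^*F_H$. What remains of the square root is an isomorphism
\[u^*\OO_H(-\Delta)=u^*F_H^{\otimes2}\simeq\OO(-\nu)\]
commuting with the maps to $\OO$. By \eqref{eq:DF}, this is exactly a logarithmic enhancement of $u$ with PL function $\nu$. Every step is an equivalence, functorial in $\tT$ and $S$.

The two stability conditions coincide, since $Z$ is the image of $\oC$. The composite $\tC\to\oC\to Z\to Y$ commutes with the involutions, so \eqref{eq:norm} gives
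\[\tilde\psi^*u^*h=\tilde f^*\OO(1)\otimes\sigma^*\tilde f^*\OO(1).\]
Hence $\deg u^*h=\deg\tilde f$, and the first claim follows. Finally, $\tilde\psi$ is \'etale over each $y_i$, so the choice of $x_i$ is an \'etale double cover of the base.
\end{proof}

\subsection{Non-speciality and stabilisation}

\begin{lem}\label{lem:nonspecial}
At a geometric point of $\V$, we have $H^1(W,\bar f^*\OO(1))=0$ for every closed subscheme $W\subseteq\oC$.
\end{lem}
\begin{proof}
On a curve, $H^1$ is right exact. The source of \eqref{eq:ev} has no $H^1$ because $\tT$ has genus zero, and its cokernel has none because $A$ is finite. So the target has no $H^1$ either. As $\bar\psi$ is finite, $H^1(\oC,\bar f^*\OO(1))=0$. The restriction of $\bar f^*\OO(1)$ to $W$ is a quotient of this sheaf.
\end{proof}

Given an object of $\V$, let $\tC\to C$ be the stabilisation \cite[\S3]{BM} of the marked map
\[(\tilde f,\tilde f\sigma)\colon(\tC,D_R,\mathbf x,\sigma\mathbf x)\to\PP^r\times\PP^r.\]
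Then $\tilde f$ descends to $f\colon C\to\PP^r$. By uniqueness of stabilisation, $\sigma$ descends to $C$. Let $\psi\colon C\to T=C/\sigma$ be the quotient.

\begin{lem}\label{lem:stab}
The morphism $\psi$ is an admissible cover of prestable curves, and $(T,D_B,\psi(\mathbf x))$ is a rational tree which is stable for the weights given by $f$.
\end{lem}
\begin{proof}
On a geometric fibre of $\tC$ the involution has the following property:
\begin{quote}
$(*)$ its fixed points are the points of $D_R$ and some nodes whose branches it preserves, and the quotient has genus zero.
\end{quote}
Under $(*)$, nodes map to nodes of the quotient tree. So all components are smooth, and two distinct conjugate components are disjoint.

We stabilise by contracting one $\sigma$-orbit of unstable components at a time, and check that $(*)$ persists. If the orbit has two components, they contract to two distinct conjugate points. If it has one, then $\sigma$ has two fixed points on it, and these are its only special points. They are either two nodes, or a node and a point of $D_R$. The contraction produces respectively a fixed node with preserved branches, or a smooth point of $D_R$. In all cases a tail or a bridge of the quotient is contracted. Hence $(*)$ holds on the fibres of $C$.

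Since $2$ is invertible, the quotient commutes with base change, and $\sigma$ can be linearised near its fixed points. It acts by $\zeta\mapsto-\zeta$ along $D_R$, and by $(\zeta,\zeta')\mapsto(-\zeta,-\zeta')$ at a fixed node. This gives the local forms of Definition~\ref{def:adm} on underlying schemes. The markings $D_R,\mathbf x,\sigma\mathbf x$ of $C$ are smooth and disjoint, hence so are $D_B$ and $\psi(\mathbf x)$.

Suppose that a component of $T$ had at most two special points, and that $f$ had degree zero over it. The cover would be trivial there, or branched at exactly those two points. Either way $C$ would have an unstable component, which is impossible.
\end{proof}

\subsection{Proof of the Main Theorem}
By Propositions~\ref{prop:K}, \ref{prop:al} and~\ref{prop:compare}, $\V$ is a proper and logarithmically smooth Deligne--Mumford stack with locally free logarithmic structure. Its toric charts are therefore affine spaces, so it is smooth. By Proposition~\ref{prop:gor} and Lemmas~\ref{lem:nonspecial} and~\ref{lem:stab}, its objects have the form stated in the theorem. Stabilising $(C,\mathbf x,f)$ defines the forgetful morphism
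\[\V\to\overline{\mathcal M}_{2,n}(\PP^r,d).\]
We have to show that it is birational onto the main component.

By logarithmic smoothness, the open substack $\V^\circ$ where the logarithmic structure is trivial is dense. Over it $\tT$ is smooth, $\mu=[D_B]$, and $C=\tC=\oC$. A family of smooth genus two curves has a unique hyperelliptic quotient. Hence $\V^\circ$ is identified with the open substack of $\mathcal M_{2,n}(\PP^r,d)$ defined by two conditions:
\begin{itemize}
\item the $\psi(x_i)$ are distinct and disjoint from $D_B$;
\item the double locus of $f$ is empty if $r\geq2$, and consists of $d-3$ reduced points, disjoint from $D_B$ and the $\psi(x_i)$, if $r=1$.
\end{itemize}

This substack is not empty. Take a smooth curve $\psi\colon C\to\PP^1$ of genus two and a general line bundle $L$ of degree $d$. The bundle $E=\psi_*L$ has rank two and, by Riemann--Roch, degree $d-3$. As $L\otimes\omega_C^{-1}$ is general of degree $d-2\geq1$,
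\[H^1(\PP^1,E(-1))=H^1(C,L\otimes\omega_C^{-1})=0.\]
So $E$ is globally generated, and hence so is $L$. Choose $r+1$ general sections of $L$; they define a map $f\colon C\to\PP^r$. Matrices of size $2\times(r+1)$ drop rank in codimension $r$. By Bertini's theorem for globally generated bundles, $\OO^{r+1}\to E$ is therefore surjective if $r\geq2$. If $r=1$, its determinant has $d-3$ simple zeros, away from $D_B$. General points $x_i$ then satisfy the remaining conditions.

Since $\mathcal M_{2,n}(\PP^r,d)$ is irreducible, $\V^\circ$ is a dense open substack of both $\V$ and $\Mmain$. As $\V$ is reduced, the forgetful morphism factors through the main component, and it is birational onto it. \qed

\subsection{Complements}
The following remarks are not used above.

\begin{rem}
For $r\geq2$ one can remove superfluous ribbons. Forget $D_B$ and stabilise $u$ to a map $T'\to H$. Then $\bar f$ factors through $C'=T'\times_HY$, which is again a family of Gorenstein curves of genus two, and the proof of Lemma~\ref{lem:nonspecial} applies to it. In Example~\ref{exa:cusp}, if $u$ is constant on $T_1$ and no $y_i$ lies there, $\tC\to C'$ is the usual contraction of an elliptic tail to a cusp.
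\end{rem}

\begin{rem}
For $l\geq1$, multiplication by a power of a general linear form gives a map $\bar f^*\OO(1)\to\bar f^*\OO(l)$ whose cokernel on a given fibre has finite support. By Lemma~\ref{lem:nonspecial}, $\bar f^*\OO(l)$ has no $H^1$ on the fibres. Its pushforward is therefore a vector bundle of rank $ld-1$ on $\V$.
\end{rem}

\begin{rem}
The genus was used only through the fact that all smooth curves of genus two are hyperelliptic. For $g\geq2$ and $d\geq g+1$, replace $6$ by $2g+2$, $d-3$ by $d-g-1$, and $\omega_C$ by $\psi^*\OO(1)$. The same proof desingularises the closure in $\overline{\mathcal M}_{g,n}(\PP^r,d)$ of the locus of non-special maps from smooth hyperelliptic curves.
\end{rem}

\end{document}
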